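# Quadratic syzygies among linear combinants for all reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam and Chipalkatti showed that quadratic syzygies recover all linear combinants of a pencil of binary forms from the first two. We extend this theorem to linear systems of any dimension, in any representation of any connected reductive group. For pencils in an irreducible representation we classify all sets of linear combinants that determine the pencil. We also prove a sharp embedding theorem for all Grassmannians. For binary pencils we give a shorter explicit syzygy and the exact denominator in the recovery formula.

## 1. Introduction

### 1.1 Previous results

Let $A,B$ be binary forms of order $d$, and let $C_l=(A,B)_l$ be their transvectants. Chipalkatti [C] proved that $C_1,C_3$ embed the Grassmannian of pencils, and he found formulas for $C_5,C_7$. The main theorem of Abdesselam and Chipalkatti [AC1] gives, for $3\le r\le (d+1)/2$, an explicit syzygy
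$$\sum_{1\le i\le j,\ i+j\le r+1}\alpha_{i,j}\,(C_{2i-1},C_{2j-1})_{2(r-i-j+1)}=0,\qquad \alpha_{1,r}\ne0. \tag{1}$$
It expresses $C_1C_{2r-1}$ through lower combinants. They ask for analogues for other groups, and for a subcollection of combinants that determines the rest. They treat one representation of $SL_3$ by computer.

Three other results are relevant.

* For $k$ binary forms, [AC2] constructs $k$ *Wronskian combinants* that embed the Grassmannian. Every combinant, multiplied by an unspecified power of the Wronskian, is a polynomial covariant of these. That paper asks what survives for a reductive group and an arbitrary module.
* The analogue of (1) for tensor products of $SL_2$-modules is proved in [AC3].
* For pencils in an irreducible representation of a semisimple group, Papadima and Suciu [PS] determine which sets of linear combinants have no common zero.

I know of no earlier general answer to the questions of [AC1] and [AC2].

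### 1.2 Notation

Let $G$ be a connected complex reductive group with simple roots $\alpha_i$, $i\in I$. Let $f_i\in\mathfrak g_{-\alpha_i}$ be generators of $\mathfrak n^-$, and let $B^-$ be the negative Borel subgroup. Put $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$.

Let $V$ be a finite-dimensional $G$-module and $2\le k\le\dim V$. The "forms" are the elements of $V^*$. Let $R$ be the homogeneous coordinate ring of $X=\mathrm{Gr}(k,V^*)$, and put $M=R_1=\bigwedge^kV$.

A highest weight vector $c\in R$ of weight $\nu$ is the *source* of a *combinant* $C$. The value of $C$ on $P=A_1\wedge\dots\wedge A_k$ is the function $g\mapsto(gc)(P)$, which lies in a copy of $V_\nu^*$ in $\mathbb C[G]$. The combinant is *linear* if $c\in M$. Values are multiplied in the domain $\mathbb C[G]$ (the Cartan product), so one can divide by a nonzero value. A *transvectant* $\langle\ ,\ \rangle$ is any equivariant bilinear map of irreducible modules.

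Fix a decomposition of $V$ into irreducibles and a subset $S\subseteq I$. **Unless stated otherwise, $S=I$.** In a summand $V_\lambda$, a vector of weight $\lambda-\sum n_i\alpha_i$ has *depth* $\sum_{i\in S}n_i$. This grades $V=\bigoplus_{j\geq 0} V_j$, and hence $M$ and $R$. Sources are taken homogeneous, which is automatic when $V$ is irreducible.

The *excess* of a homogeneous element of $M$ is its depth minus the least depth occurring in $M$. Write $M_e$ for the part of excess $e$, and extend excess additively to $R$. A combinant has the depth and excess of its source. Finally, put
$$m=\min\{j:\dim V_{\le j}\ge k\}\le k-1 .$$

### 1.3 New results

**Theorem A.** *Let $G,V,k,S$ be arbitrary. Let $\Omega\neq0$ be a linear combinant of excess $0$, and let $C$ be one of excess $e\ge m+2$.*

1. *There is a quadratic syzygy*
$$\Omega\, C=\sum_s\langle D_s,E_s\rangle_s,$$
*where the $D_s$ are linear combinants of excess at most $m+1$, and the $E_s$ are linear combinants of excess less than $e$.*
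2. *$\Omega^{e-m-1}C$ is a polynomial covariant of the linear combinants of excess at most $m+1$.*

For binary pencils, $m=1$, $\Omega=C_1$, and $C_{2r-1}$ has excess $2r-2$. So Theorem A contains the main theorem of [AC1], and adds that every term can be taken to involve $C_1$ or $C_3$.

For $V=V_\lambda\oplus V_\mu$ and $k=2$ we have $m=0$. Evaluating on $A\wedge B$ with $A\in V_\lambda^*$ and $B\in V_\mu^*$ then extends the redundancy theorem of [AC3] to every $G$.

For pencils we can say exactly which combinants are needed. Let $V=V_\lambda$ have highest weight vector $v$. An $\mathfrak n^-$-invariant skew form $\xi$ on $V$ is determined by the numbers $\xi(v,f_{i_1}\cdots f_{i_s}v)$. We will show that each choice of indices satisfying a condition below defines such a form, with all unlisted numbers zero. Call each such choice an *entry*.

| Type | Condition | Weight $\nu$ | Nonzero values |
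|---|---|---|---|
| I | $\lambda_i\ge1$ | $2\lambda-\alpha_i$ | $\xi(v,f_iv)=1$ |
| II | $i<j$, $a_{ij}\ne0$, $\lambda_i,\lambda_j\ge1$ | $2\lambda-\alpha_i-\alpha_j$ | $\xi(v,f_if_jv)=-\xi(v,f_jf_iv)=1$ |
| III | $\lambda_i\ge3$ | $2\lambda-3\alpha_i$ | $\xi(v,f_i^3v)=1$ |
| IV | $a_{ij}\le-2$, $\lambda_i\ge1$ | $2\lambda-2\alpha_i-\alpha_j$ | $\xi(v,f_if_jf_iv)=1$ |

If $\lambda_i\ge1$, let $\Omega_i$ be the combinant with source $\omega_i=v\wedge f_iv$. Define *$i$-depth* like depth, using $n_i+2\sum_{j\ne i}n_j$.

**Theorem B.** *Let $V=V_\lambda$ and $k=2$. For a set $\mathcal C$ of linear combinants, the following are equivalent.*

1. *For all $A,B\in V^*$, the values of $\mathcal C$ on $A\wedge B$ determine $A\wedge B$.*
2. *$\mathcal C$ defines a closed embedding of $X$.*
3. *For each entry $(\nu,\xi)$, the set $\mathcal C$ contains a combinant whose source $c$ has weight $\nu$ and satisfies $\xi(c)\ne0$.*

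*In types I–III, $V_\nu$ occurs exactly once in $\bigwedge^2V$, and $\xi(c)\ne0$ is automatic for $c\neq0$. Every minimal such $\mathcal C$ has one member per entry, hence at most $3|I|$ members.*

*Suppose these conditions hold and $\lambda_i\ge1$. For every linear combinant $C$ there is a linear combination $C'$ of members of $\mathcal C$ of the same weight such that $\Omega_i(C-C')$ is a sum of transvectants of linear combinants of smaller $i$-depth. On every pencil some $\Omega_i$ is nonzero.*

For $SL_3$ and the partition $(3,1)$, the unique minimal set has weights $(5),(5,3),(4,1)$. This is the set found by computer in [AC1]. For forms of degree $d\ge3$ in any number of variables, exactly two combinants are needed, of shapes $(2d-1,1)$ and $(2d-3,3)$.

For $k>2$, all combinants of excess $0$ may vanish on special linear systems. The next theorem covers those systems too.

**Theorem C.** *For all $G,V,k$, the linear combinants of depth at most $\binom{k+1}2$ define a closed embedding of $X$. If $V$ has a summand $V_\lambda$ with some $\lambda_i\ge2k-1$, then those of smaller depth do not.*

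When $k=\dim V_{\le m}$, the combinant $\Omega$ is unique up to a scalar. In this case, call a linear combinant $C$ of excess $e\ge2$ *reducible* if $\Omega C$ is a sum of transvectants of linear combinants of excess less than $e$.

**Theorem D.**

1. *For $k$ binary $d$-ics, the reducible linear combinants of excess $e\ge2$ have codimension $1$ if $e\le\min(k,d+1-k)$, and codimension $0$ otherwise. Thus the threshold $m+2$ of Theorem A is sharp whenever $d\ge2k-1$.*
2. *Consider forms of degree $d$ in $n+1\ge3$ variables, with $V=\mathrm{Sym}^d\mathbb C^{n+1}$ and $S=\{1\}$. Let $k=\binom{n+m}{n}$, where $1\le m<d$. Every linear combinant of excess at least $2$ is reducible, and exactly $m+1$ irreducible summands of $M$ have excess at most $1$.*

For example, for $n+1$ forms with nonzero Jacobian, the Jacobian and one further combinant determine all the others.

Finally we return to binary forms. Put $\kappa=\frac{d-2}{4d-6}$. For $0\le j,l\le d$ put
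$$\pi_{j,l}=\frac{d!}{(d-j)!}\,\frac{\binom jl\binom dl}{\binom{2d-l+1}{l}}\,\frac{(2d-j-l)!}{(2d-2l)!}.$$
For forms $F,H$ of orders $a,b$, rescale the transvectant as
$$[F,H]_s=\frac{a!\,b!\,(a+b-2s+1)!}{(a-s)!\,(b-s)!\,(a+b-s+1)!}\,(F,H)_s .$$

**Theorem E.**

1. *For a binary pencil and $5\le n=2r-1\le d$,*
$$\sum_{\substack{l\le n\\ l\text{ odd}}}\bigl(\pi_{n,l}-3\pi_{n-1,l}+3(1-\kappa)\pi_{n-2,l}\bigr)[C_1,C_l]_{n-l}
=\kappa d(d-1)\sum_{\substack{l\le n-2\\ l\text{ odd}}}\pi_{n-2,l}\,[C_3,C_l]_{n-2-l}.$$
*The coefficient of $C_1C_n$ is $\pi_{n,n}>0$.*
2. *Let $C$ be a combinant of $k$ binary forms, of any degree and of excess $e$, and let $\Omega$ be the Wronskian. Then $\Omega^{\max(0,e-3)}C$ is a polynomial covariant of any set of linear combinants that embeds $X$.*
3. *For a binary pencil and $3\le r\le(d+1)/2$, the product $C_1^{\,t}C_{2r-1}$ is a polynomial covariant of $C_1,C_3$ if and only if $t\ge2r-5$.*

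The syzygy in part 1 has at most $2r-2$ distinct terms, whereas (1) runs over $\lfloor(r+1)^2/4\rfloor$ pairs. For $d=7$ it gives the two identities displayed in the introduction of [AC1]. Part 2 makes the exponent in [AC2] explicit.

## 2. Preliminaries

**Sources.** Let $W,W'\subseteq M$ be submodules. By complete reducibility, a highest weight vector in $WW'\subseteq R_2$ lifts to one in $W\otimes W'$. Its component in a product $V_\mu\otimes V_\nu$ of summands defines a map $V_\rho\to V_\mu\otimes V_\nu$, whose transpose is a transvectant.

Hence a combinant is a sum of transvectants of combinants from $W$ and $W'$ exactly when its source lies in $WW'$. Likewise, it is a polynomial covariant of the combinants from $W$ exactly when its source lies in the algebra generated by $W$.

**Lowering operators.** Let $\mathfrak f$ be the sum of the root spaces that raise depth by $1$. For $S=I$ it is the span of the $f_i$. An irreducible module is spanned by words in the $f_i$ applied to its highest weight vector, and $[f_i,\mathfrak f]\subseteq\mathfrak f$ for $i\notin S$. Therefore
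$$V_{j+1}=\mathfrak fV_j\qquad(j\ge0). \tag{2}$$

Let $W_t$ be the submodule generated by $M_{\le t}$. It is the sum of the irreducible summands whose sources have excess at most $t$. Applying (2) to these summands gives
$$W_{e-1}\cap M_e=\mathfrak fM_{e-1}. \tag{3}$$

**The exchange relation.** Let $p=b_1\wedge\dots\wedge b_k$, $u\in V$ and $q\in\bigwedge^{k-1}V$. Write $p[b_i\to u]$ for $p$ with $b_i$ replaced by $u$. Cramer's rule gives the classical Plücker relation
$$p\cdot(u\wedge q)=\sum_{i=1}^k p[b_i\to u]\cdot(b_i\wedge q)\quad\text{in }R_2. \tag{4}$$

## 3. Proof of Theorem A

Fix a homogeneous basis of $V$, and call wedge products of basis vectors *monomials*. A monomial has excess $0$ exactly when it contains every basis vector of depth less than $m$ and none of depth greater than $m$.

Let $K_e\subseteq M_e$ be spanned by the monomials that either contain a vector of depth $m+1$ or lie in $\bigwedge^kV_{\le m}$. We claim that, for $e\ge m+2$,
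$$M_e=K_e+\mathfrak fM_{e-1},\qquad M_0K_e\subseteq\sum_{a=1}^{m+1}M_aM_{e-a}. \tag{5}$$

For the first claim, consider $u\wedge q\in M_e$ with $u\in V_j$ and $j\ge m+2$. By (2), $u$ is a sum of vectors $xu'$ with $x\in\mathfrak f$ and $u'\in V_{j-1}$. We have
$$(xu')\wedge q=x(u'\wedge q)-u'\wedge xq .$$
So, modulo $\mathfrak fM_{e-1}$, we can lower the depth of the first factor by one. Repeating this until that depth is $m+1$ proves the claim.

For the second claim, take monomials $p_0\in M_0$ and $p\in K_e$.

* Suppose $p=u\wedge q$ with $u\in V_{m+1}$. Apply (4) to $p_0\cdot(u\wedge q)$. Every factor $b_i$ of $p_0$ has depth between $0$ and $m$. Thus $p_0[b_i\to u]\in M_a$ with $1\le a\le m+1$.
* Suppose $p=u_1\wedge\dots\wedge u_k\in\bigwedge^kV_{\le m}$. Since $e>0$, the monomial $p$ omits a basis vector $b$ of depth less than $m$. Write $p_0=b\wedge q$ and apply (4) to $p\cdot(b\wedge q)$. The monomial $q$ contains all other basis vectors of depth less than $m$. So $u_i\wedge q=0$ unless $u_i$ has depth $m$, and in that case $u_i\wedge q\in M_a$ with $1\le a\le m$.

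In both cases the other factor has excess $e-a$. This proves (5).

Let $\omega\in M_0$ be the source of $\Omega$. By (5), $\omega M_e\subseteq W_{m+1}W_{e-1}$, which is part 1.

For part 2, put $W=W_{m+1}$. We prove $\omega^{e-m-1}M_e\subseteq W^{e-m}$ by induction on $e\ge m+1$. The case $e=m+1$ is clear.

Let $e\ge m+2$ and $t=e-m-2$. By induction, $\omega^tM_{e'}\subseteq W^{t+1}$ for all $e'<e$. Then (5) gives $\omega^{t+1}K_e\subseteq W^{t+2}$. For $x\in\mathfrak f$ and $z\in M_{e-1}$, the Leibniz rule gives
$$\omega^{t+1}\,xz=\omega\cdot x(\omega^tz)-t\,(x\omega)\cdot\omega^tz\in W^{t+2}.$$
By the first claim in (5), the induction is complete. ∎

## 4. Proof of Theorem B

For $\lambda_i\ge1$, let $Q_i\subset V$ be the sum of the weight spaces other than those of $\lambda$ and $\lambda-\alpha_i$. It is $B^-$-stable of codimension $2$.

Every $B^-$-stable subspace $Q$ of codimension $2$ is some $Q_i$. Indeed, the image of $v$ generates $V/Q$ under $\mathfrak n^-$. So $V/Q$ has weights $\lambda$ and $\lambda-\alpha_i$ for some $i$, and both have multiplicity one in $V$.

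**Lemma 1.** *Up to scalars, the $B^-$-eigenvectors of rank at most $4$ in $\bigwedge^2V^*$ are exactly the entries of the table.*

*Proof.* We describe invariant forms by functionals on $U(\mathfrak n^-)$, the device behind the multiplicity formula of Parthasarathy, Ranga Rao and Varadarajan.

Let $\mathcal F$ be the free associative algebra on the $f_i$. By [H, §§18.3, 21.4], $V=\mathcal F/J$. Here $J$ is the sum of the two-sided ideal generated by the Serre elements $(\operatorname{ad}f_i)^{1-a_{ij}}f_j$, $i\ne j$, and the left ideal generated by the $f_i^{\lambda_i+1}$.

Let $\sigma$ be the anti-automorphism of $\mathcal F$ with $\sigma(f_i)=-f_i$. The formula
$$\xi(Yv,Zv)=\phi(\sigma(Y)Z)$$
identifies $\mathfrak n^-$-invariant skew forms $\xi$ with functionals $\phi$ on $\mathcal F$ satisfying
$$\phi\circ\sigma=-\phi,\qquad\phi(J)=0. \tag{6}$$
For a word $w$ in the alphabet $I$, let $[w]$ be the functional that takes the coefficient of the corresponding monomial.

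Let $\xi$ be a $B^-$-eigenvector of rank at most $4$. Its radical $K$ is $B^-$-stable. If the rank is $2$, then $K=Q_i$ for some $i$.

If the rank is $4$, the Lie–Kolchin theorem gives a stable line $L$ in the symplectic space $V/K$, and then a stable line in $L^\perp/L$. This yields a stable Lagrangian plane, whose preimage in $V$ is some $Q_i$.

In either case $\xi(Q_i,Q_i)=0$. Conversely, a skew form with an isotropic subspace of codimension $2$ has rank at most $4$.

The space $Q_i$ is spanned by the words other than $\emptyset$ and $i$, applied to $v$. So $Q_i$ is isotropic exactly when $\phi$ kills every concatenation of two words outside $\{\emptyset,i\}$. The words that are not such concatenations are
$$\emptyset,\quad j,\quad ij,\quad ji,\quad iji\qquad(j\in I,\text{ possibly }j=i).$$
Now $\phi$ has a single weight and $\phi\circ\sigma=-\phi$. Hence $\phi$ is proportional to one of
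$$[j],\qquad [ij]-[ji]\ \ (j\ne i),\qquad [iii],\qquad [iji]\ \ (j\ne i).$$

It remains to impose $\phi(J)=0$.

* The functional $[j]$ kills $J$ exactly when $\lambda_j\ge1$.
* In degree $\alpha_i+\alpha_j$, the space $J$ is spanned by $f_jf_i$ if $\lambda_i=0$, by $f_if_j$ if $\lambda_j=0$, and by $[f_i,f_j]$ if $a_{ij}=0$. The functional $[ij]-[ji]$ kills none of these elements.
* The functional $[iii]$ kills $J$ exactly when $\lambda_i\ge3$.
* The word $iji$ occurs in an element of $J$ if $\lambda_i=0$. It also occurs if $a_{ij}=0$, in $f_i[f_i,f_j]$, and if $a_{ij}=-1$, in $[f_i,[f_i,f_j]]$. If $\lambda_i\ge1$ and $a_{ij}\le-2$, no Serre element contributes in degree $2\alpha_i+\alpha_j$. That part of $J$ then lies in the span of $f_i^2f_j$ and $f_jf_i^2$, so $[iji]$ kills it.

These are the conditions in the table. ∎

**The equivalence.** Let $W\subseteq M$ be the submodule generated by the sources of $\mathcal C$. The skew forms of rank at most $4$ are the differences of two decomposable forms. They form the closed cone over the secant variety of $X$. Thus conditions 1 and 2 each say that $W^\perp$ contains no nonzero form of rank at most $4$.

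We apply the Borel fixed point theorem, as [PS] do for rank $2$. Together with Lemma 1, it shows that this condition holds exactly when no entry $\xi$ lies in $W^\perp$. The module $W$ is spanned by the sources of $\mathcal C$ and $\mathfrak n^-W$, and $\xi$ kills $\mathfrak n^-W$. This gives condition 3.

**Multiplicities and count.** The sources of weight $\nu$ map isomorphically onto the weight $\nu$ part of $M/\mathfrak n^-M$. This part is dual to the space of solutions of (6) of that weight. In types I–III, the first condition in (6) leaves only a line. This proves the multiplicity assertion.

Distinct entries have distinct weights, so a minimal $\mathcal C$ has one member per entry. A connected Dynkin diagram with $n$ nodes contributes at most $n+(n-1)+n+1=3n$ entries.

**The syzygies.** Let $c$ be a source of weight $\nu$ and $i$-depth $\ell$. By condition 3, there is a linear combination $c'$ of sources of $\mathcal C$ of weight $\nu$ such that every entry kills $c-c'$. If $\ell=1$, then $c=c'$. So assume $\ell>1$.

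By Lemma 1, every weight functional that kills $\bigwedge^2Q_i+\mathfrak n^-M$ is a multiple of an entry. Hence
$$c-c'\in\textstyle\bigwedge^2Q_i+\mathfrak n^-M .$$

Let $W'$ be the submodule generated by the elements of $M$ of $i$-depth less than $\ell$. It contains $\omega_i$ and the weight $\nu$ part of $\mathfrak n^-M$. Take weight vectors $a,b\in Q_i$ such that $a\wedge b$ has weight $\nu$. Then
$$\omega_i\cdot(a\wedge b)=(v\wedge a)(f_iv\wedge b)-(v\wedge b)(f_iv\wedge a).$$
Both $a$ and $b$ have $i$-depth at least $2$, so all four factors on the right lie in $W'$. Therefore $\omega_i(c-c')\in W'W'$, as required.

The last assertion of the theorem is the result of [PS], and it follows here as well. If the $\Omega_i$ had a common zero in $X$, they would have a $B^-$-fixed one. That point would be some $Q_i^\perp$, where $\omega_i$ does not vanish. ∎

## 5. Proofs of Theorems C and D

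Let $Q\subset V$ be a graded $\mathfrak f$-stable subspace of codimension $k$, so that $Q^\perp\in X$. Put
$$N(Q)=\textstyle\bigwedge^2Q\wedge\bigwedge^{k-2}V\subseteq M .$$
In a standard affine chart centred at $Q^\perp$, the Plücker coordinates with $j$ factors in $Q$ are the $j\times j$ minors. So $N(Q)$ consists of the linear forms vanishing to order at least $2$ at $Q^\perp$, and $M/N(Q)$ is the space of $1$-jets there.

Let $\delta$ be the depth of the line $L=\bigwedge^k(V/Q)$. Let $H_e(Q)$ be the space of linear maps $Q\to V/Q$ that lower depth by $e$ and commute with $\mathfrak f$.

**Lemma 2.** *For $e\ge2$, the part of $M/(N(Q)+\mathfrak fM)$ of depth $\delta+e$ is dual to $H_e(Q)$.*

*Proof.* The kernel of $M/N(Q)\to L$ is
$$Q\otimes\textstyle\bigwedge^{k-1}(V/Q)\cong Q\otimes(V/Q)^*\otimes L .$$
This identification respects depth and the action of $\mathfrak f$, which kills $L$. In depths $\delta+e$ and $\delta+e-1$, the kernel is all of $M/N(Q)$. A functional on its part of depth $\delta+e$ is a map $Q\to V/Q$ lowering depth by $e$. The functional kills the image of $\mathfrak f$ exactly when this map commutes with $\mathfrak f$. ∎

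### Proof of Theorem C

Let $W$ be generated by the elements of $M$ of depth at most $\binom{k+1}2$. We must show that $W\to H^0(Z,\mathcal O(1))$ is onto for every subscheme $Z\subset X$ of length $2$. This holds with $M$ in place of $W$.

Let $\Gamma\subseteq GL(V)$ be generated by the image of $B^-$ and the one-parameter group acting by $t^j$ on $V_j$. It is connected and solvable, and it preserves $W$. The subschemes $Z$ for which surjectivity fails form a closed $\Gamma$-stable subset of the Hilbert scheme. By the Borel fixed point theorem, it suffices to treat a $\Gamma$-fixed $Z$.

Each point of such a $Z$ is $Q^\perp$, with $Q$ graded and $\mathfrak f$-stable. By (2), the depths occurring in the $k$-dimensional space $V/Q$ form an interval starting at $0$. Hence $\delta\le\binom k2$ and $Q\supseteq V_{\ge k}$.

If $Z$ is reduced, every element of $M$ of depth greater than $\binom k2$ vanishes on $Z$. So $W$ and $M$ have the same image.

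Suppose $Z$ is supported at one point $Q^\perp$. By (2), $Q$ is generated under $\mathfrak f$ by its part of depth at most $k$. Thus $H_e(Q)=0$ for $e>k$. By Lemma 2, $M$ equals $N(Q)+\mathfrak fM$ in every depth greater than $\binom k2+k=\binom{k+1}2$. Induction on depth gives $M=W+N(Q)$. Since $N(Q)$ vanishes on $Z$, again $W$ and $M$ have the same image.

For sharpness, divide $V$ by the summands other than $V_\lambda$, and by all weight spaces of $V_\lambda$ except those of the weights $\lambda-j\alpha_i$. The quotient is $\mathbb C[f_i]/(f_i^{\lambda_i+1})$, on which the other generators $f_l$ act as zero. Let $Q$ be the preimage of the ideal $(f_i^k)$, so that $\delta=\binom k2$.

Since $\lambda_i+1\ge2k$, division by $f_i^k$ is a well-defined nonzero element of $H_k(Q)$. By Lemma 2 and (3), the submodule generated in depths less than $\binom{k+1}2$ does not surject onto $M/N(Q)$. So it does not give an immersion at $Q^\perp$. ∎

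### Proof of Theorem D

Assume $k=\dim V_{\le m}$. Put $Q=V_{>m}$ and $N=N(Q)$. Then $M_0=\mathbb C\omega$, and a monomial has positive excess exactly when it has a factor in $Q$.

A monomial of $N$ has two such factors. Moving one of them into $\omega$ by (4) gives
$$\omega\,(N\cap M_e)\subseteq\sum_{0<a<e}M_aM_{e-a}. \tag{7}$$

We claim that *a source $c\in M_e$, $e\ge2$, is reducible if and only if $c\in N+\mathfrak fM_{e-1}$.* Sufficiency follows from (7).

Conversely, suppose $\omega c\in W_{e-1}W_{e-1}$. Taking the part of excess $e$ and using (3), we find $w\in\mathfrak fM_{e-1}$ with
$$\omega(c-w)\in\sum_{0<a<e}M_aM_{e-a}.$$
At $Q^\perp$, every $M_a$ with $a>0$ vanishes and $\omega$ does not. So $c-w$ vanishes there to order at least $2$, and $c-w\in N$. This proves the claim.

*Part 1.* Here $V=\mathbb C[f]/(f^{d+1})$ and $Q=(f^k)$. The sources in $M_e$ form a complement to $fM_{e-1}$. By the claim and Lemma 2, the required codimension is $\dim H_e(Q)$.

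A nonzero element of $H_e(Q)$ sends the generator $f^k$ to a nonzero multiple of $f^{k-e}$, so $e\le k$. Such a map is well defined exactly when $f^{d+1-k}f^{k-e}\in(f^k)$, that is, when $e\le d+1-k$.

*Part 2.* Here $\mathfrak f$ is abelian, with basis $y_1,\dots,y_n$. We have $V=T/T_{>d}$, where $T=\mathbb C[y_1,\dots,y_n]$.

Let $\phi\in H_e(Q)$ with $e\ge2$. For $F\in T_m$,
$$y_i\,\phi(y_jF)=y_j\,\phi(y_iF).$$
This holds in $T$ itself, because both sides have degree $m+2-e\le m$. Therefore $\phi(Y)/Y$ is the same rational function for all monomials $Y$ of degree $m+1$. Its denominator divides both $y_1^{m+1}$ and $y_2^{m+1}$, so it is a polynomial. It has negative degree, so it is zero.

Since $T_{m+1}$ generates $Q$, we get $H_e(Q)=0$. By Lemma 2 and the claim, all linear combinants of excess at least $2$ are reducible.

Each summand of $M$ of excess $1$ contributes one irreducible $SL_n$-module to $M_1/\mathfrak f\omega$, namely its piece of least depth. By Pieri's rule, $M_1\cong T_m^*\otimes T_{m+1}$ has $m+1$ irreducible summands. One of them is $\mathfrak f\omega\cong\mathfrak f$. So $M$ has $m$ summands of excess $1$ and one of excess $0$. ∎

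## 6. Proof of Theorem E

Write binary forms as polynomials in $x$. For forms of orders $a,b$, the transvectant of [AC1] is
$$(F,H)_s=\sum_{i=0}^s(-1)^i\binom si\frac{(a-s+i)!\,(b-i)!}{a!\,b!}\,F^{(s-i)}H^{(i)}. \tag{8}$$
The source of a combinant is its value at $x=0$, and $d/dx$ acts on $R$ as a lowering operator $f$.

### Part 1

Write $\equiv$ for equality modulo derivatives of differential polynomials in the quantities
$$p_{ab}=A^{(a)}B^{(b)}-A^{(b)}B^{(a)}.$$
A highest weight vector lying in $fR$ is zero. So it suffices to prove the identity modulo derivatives.

Integration by parts in (8), together with the Chu–Vandermonde sum
$$\sum_i\binom si(a-s+i)!\,(b-i)!=(a-s)!\,(b-s)!\,\frac{(a+b-s+1)!}{(a+b-2s+1)!},$$
gives, for combinants $F,H$ and even $s$,
$$[F,H]_s\equiv FH^{(s)}. \tag{9}$$

Gordan's series ([GY, §52], stated in [C, §2]) says that, for $j\le d$ and a form $H$ of order $j$,
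$$(A,H)_j\,B=\sum_l\frac{\binom jl\binom dl}{\binom{2d-l+1}l}\,\bigl((A,B)_l,H\bigr)_{j-l}.$$
Take $H=1$ and antisymmetrize in $A,B$. With $P_j=p_{j0}$, this gives
$$P_j=2\sum_{l\le j,\ l\text{ odd}}\pi_{j,l}\,C_l^{(j-l)}. \tag{10}$$
In particular,
$$P_1=dC_1,\qquad P_3=d\kappa\bigl(3C_1''+d(d-1)C_3\bigr). \tag{11}$$

The Leibniz rule gives $p_{j1}=P_j'-P_{j+1}$ and $p_{j2}=P_j''-2P_{j+1}'+P_{j+2}$. It also gives $p_{20}=P_1'$ and $p_{21}=P_1''-P_3$. Substitute these into the Plücker relation
$$p_{10}\,p_{n-2,2}-p_{20}\,p_{n-2,1}+p_{21}\,p_{n-2,0}=0$$
and integrate by parts. The result is
$$P_1\,(P_n-3P_{n-1}'+3P_{n-2}'')\equiv P_3P_{n-2}.$$
By (11), this becomes
$$C_1\bigl(P_n-3P_{n-1}'+3(1-\kappa)P_{n-2}''\bigr)\equiv\kappa d(d-1)\,C_3P_{n-2}.$$
Inserting (10) and applying (9) gives the stated identity.

### Part 2

Let $U\subseteq M$ be a submodule that embeds $X$, and keep the notation of the proof of Theorem D. Since $U$ surjects onto the $1$-jets at $Q^\perp$, we have
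$$M_e=(U\cap M_e)+(N\cap M_e).$$
A monomial of $N$ has excess at least $k+(k+1)-(k-2)-(k-1)=4$. Hence $M_e\subseteq U$ for $e\le3$.

Put $\tau(e)=\max(0,e-3)$. For $e\ge4$ and $0<a<e$ we have $1+\tau(a)+\tau(e-a)\le\tau(e)$. So (7) and induction on $e$ give
$$\omega^{\tau(e)}M_e\subseteq U^{\tau(e)+1}.$$
Finally, $R$ is generated by $M$, and $\sum\tau(e_i)\le\tau(\sum e_i)$. The assertion follows in every degree.

### Part 3

The combinants $C_1,C_3$ embed $X$ by Theorem B. Since $C_{2r-1}$ has excess $2r-2$, part 2 shows that $t\ge2r-5$ suffices.

Conversely, put $n=2r-1$ and suppose $C_1^tC_n$ is a polynomial covariant of $C_1,C_3$. Its source is then a polynomial in the $C_1^{(a)}(0)$, of excess $a$, and the $C_3^{(b)}(0)$, of excess $b+2$. Taking the part of excess $n-1$, we may assume $a\le n-1$ and $b\le n-3$.

The identity now involves only derivatives of $A,B$ of order at most $n\le d$, and these can be prescribed freely. It is therefore an identity of differential polynomials. So it holds for arbitrary holomorphic functions $A,B$, with $C_l$ defined by (8) for $a=b=d$. The same is true of (11).

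Apply it to two solutions of
$$xy''-y'+y=0 .$$
The exponents at $0$ are $0$ and $2$. A power series solution $\sum y_jx^j$ satisfies $(j+1)(j-1)y_{j+1}+y_j=0$, which forces $y_0=y_1=0$. By the Frobenius method, there is a basis of solutions
$$A=x^2+O(x^3),\qquad B=A\log x+h,$$
with $A$ and $h$ holomorphic at $0$.

The differential equation gives $P_1=cx$ and $p_{21}=c$ for a constant $c\ne0$. Then $P_3=-c$. By (11), $C_1$ is a nonzero multiple of $x$ and $C_3$ is constant. The assumed identity therefore makes $x^tC_n$ a polynomial in $x$.

On the other hand, for $i\ge3$,
$$(x^2\log x)^{(i)}=2(-1)^{i-3}(i-3)!\,x^{2-i}.$$
In (8), with $F=x^2$, $H=x^2\log x$ and $s=n\ge5$, only the terms $i=n-2,n-1,n$ survive. Each is a negative multiple of $x^{4-n}$. All other contributions to $C_n$ are $O(x^{5-n}|\log x|)$ as $x\to0^+$.

Thus $C_n$ is asymptotic to a nonzero multiple of $x^{4-n}$. It follows that $t\ge n-4=2r-5$. ∎

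## References

[AC1] A. Abdesselam and J. Chipalkatti, *On the linear combinants of a binary pencil*, Glasgow Math. J. 51 (2009); arXiv:0802.3149.

[AC2] A. Abdesselam and J. Chipalkatti, *On the Wronskian combinants of binary forms*, J. Pure Appl. Algebra 210 (2007); arXiv:math/0507488.

[AC3] A. Abdesselam and J. Chipalkatti, *The higher transvectants are redundant*, Ann. Inst. Fourier 59 (2009); arXiv:0801.1533.

[C] J. Chipalkatti, *On the invariant theory of the Bézoutiant*, arXiv:math/0406410.

[GY] J. H. Grace and A. Young, *The Algebra of Invariants*, Cambridge University Press, 1903.

[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[PS] S. Papadima and A. I. Suciu, *Vanishing resonance and representations of Lie algebras*, J. Reine Angew. Math. 706 (2015); arXiv:1207.2038.
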